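\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\def\ee{\epsilon}
\newcommand{\bbR}{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Inscribed circular nets: a short proof of second order approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bobenko and Tsarev that a net of
curvature lines without umbilic points is approximated globally to order
$\ee^2$ by circular nets with edges of order $\ee$ and with all vertices on
the surface. The same argument proves their theorem on conjugate nets and
planar quadrilaterals. It consists of one application of the implicit function
theorem and one alternating sum.
\end{abstract}

\section{Introduction}

A net with the combinatorics of the square grid is a \emph{discrete conjugate
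net} if its quads are planar, and a \emph{circular net} if each quad is
inscribed in a circle. These are the standard discrete models of conjugate nets
and of nets of curvature lines (see \cite{BS}). Bobenko, Matthes and Suris
\cite{BMS} proved that the smooth nets are $C^\infty$-limits of discrete ones,
at the rate $O(\ee)$ in the mesh size. Bobenko and Tsarev
\cite[Theorems 13 and 15]{BT} showed that the vertices can be placed on the
given surface, with a global error $O(\ee^2)$.

The purpose of this paper is to give a simpler proof of these two theorems. The
argument in \cite{BT} for circular nets uses Dupin indicatrices, an auxiliary
triply orthogonal system, a fourth order expansion of the quaternionic
cross-ratio, and separate estimates on three sublattices. Conjugate nets are
handled there by a different construction. We know of no other proof. Here we
use none of these tools and treat both cases at once. After a rescaling, the
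fourth vertex of a quad depends smoothly on the other three and on $\ee$, even
at $\ee=0$, and only the linear part of this dependence has to be computed. It
says that opposite edges deviate from their coordinate direction by opposite
amounts. The local errors therefore enter with alternating signs and cancel.

Several ideas are borrowed. The construction of the net by successively
intersecting circles with the surface, and the observation that the errors
oscillate, are due to \cite{BT}. Our final induction is a discrete Gr\"onwall
argument, as in \cite{BMS,BT}. The lift to a quadric, which turns circularity
into planarity, is classical; see \cite{BS,Do}. No result of these papers is
assumed below.

Section~\ref{sec-local} deals with a single quad. In Section~\ref{sec-global}
we assemble the quads and obtain the two approximation theorems
(Theorems~\ref{th-conj} and~\ref{th-circ}).

Our conventions are as follows. Surfaces are immersed and of class $C^\infty$,
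the parameter domain $\Omega\subset\bbR^2$ is open, and $K\subset\Omega$ is
compact. We write $q_{ij}=(u_0+i\ee,v_0+j\ee)$ and $f_{ij}=f(q_{ij})$. The
\emph{cell} $(i,j)$ is the lattice square with lower left corner $q_{ij}$, and
it is \emph{active} if $q_{ij}\in K$. A discrete net \emph{over $K$} is indexed
by the vertices of the active cells and has one quad for each such cell. All
constants, including those in $O(\cdot)$, depend only on the smooth net and
on~$K$.

\section{Local results}\label{sec-local}

\subsection{The fourth vertex of a planar quad}

Let $d=3$ or $d=4$. We call $g:\Omega\to\bbR^d$ a \emph{regular conjugate net}
if the first $d$ of the vectors $g_u,g_v,g_{uu},g_{vv}$ are linearly
independent at every point and
\begin{equation}\label{laplace}
g_{uv}=A\,g_u+B\,g_v
\end{equation}
for some functions $A$, $B$, which are then smooth. Consider a quad in $\Omega$
with vertices
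\begin{equation}\label{quad}
p,\qquad p+\ee(a,r),\qquad p+\ee(s,b),\qquad p+\ee(a+\tilde s,\,b+\tilde r).
\end{equation}
The $u$-components of its left and right edges are $\ee s$ and $\ee\tilde s$.
The $v$-components of its lower and upper edges are $\ee r$ and $\ee\tilde r$.

\begin{lemma}\label{lem-step}
For a regular conjugate net $g$ there are $\delta,C>0$ and a Lipschitz map
$\mu=(\mu_1,\mu_2):K\to\bbR^2$ with the following property. Let $q\in K$ and
\begin{equation}\label{hyp}
0<\ee\le\eta\le\delta,\qquad |p-q|,\ |a-1|,\ |b-1|\le\eta,\qquad
|s|,\ |r|\le\ee\eta .
\end{equation}
Then one can choose $\tilde s,\tilde r$ so that the points (\ref{quad}) lie in
$\Omega$, the $g$-image of the fourth lies in the affine hull of the $g$-images
of the first three, and
\begin{equation}\label{step}
\big|(s+\tilde s,\ r+\tilde r)-\ee^2\mu(q)\big|\le C\ee^2\eta .
\end{equation}
For $d=3$ one can take $\tilde r=-r$.
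\end{lemma}

\textsl{Proof.} Denote by $\top$ and $\perp$ the components tangent and normal
to the surface $g$ at $p$. For $z=(x,y)$ in a bounded set, Taylor's formula
gives
$$
\Delta:=g(p+\ee z)-g(p)=\ee\,(x\,g_u(p)+y\,g_v(p))+\ee^2H ,
$$
where $H=\int_0^1(1-t)\,D^2g(p+t\ee z)(z,z)\,dt$. Hence the rescaled surface
$$
G(x,y):=\ee^{-1}\Delta^\top+\ee^{-2}\Delta^\perp
=x\,g_u(p)+y\,g_v(p)+\ee H^\top+H^\perp
$$
is smooth in $(x,y,p,\ee)$, also across $\ee=0$. Since $g_{uv}^\perp=0$, at
$\ee=0$ it is a sum of two parabolas:
$$
G=P(x)+Q(y),\qquad
P(x)=x\,g_u+\tfrac12x^2g_{uu}^\perp,\qquad
Q(y)=y\,g_v+\tfrac12y^2g_{vv}^\perp .
$$
For $\ee\ne0$, $G$ is the image of $\Delta$ under an invertible linear map. So
the required planarity follows from the equation
\begin{equation}\label{plane}
G(a+\tilde s,\,b+\tilde r)-(1+\alpha)\,G(a,r)-(1+\beta)\,G(s,b)=0 .
\end{equation}
For $d=4$ the unknowns are $\tilde s,\tilde r,\alpha,\beta$. For $d=3$ we put
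$\tilde r=-r$, and the unknowns are $\tilde s,\alpha,\beta$.

Whatever $p,a,b$ are, (\ref{plane}) holds when the seven variables
$s,r,\ee,\tilde s,\tilde r,\alpha,\beta$ vanish. We compute its linear part in
these variables, for $a,b$ near $1$. By (\ref{laplace}) we have
$G_{xy}=\ee(AG_x+BG_y)$, with $A$, $B$ taken at $p+\ee z$. Integration over
$[0,a]\times[0,b]$ gives
$$
G(a,b)-G(a,0)-G(0,b)=\ee\big(A(p)\,b\,P(a)+B(p)\,a\,Q(b)\big)+O(\ee^2).
$$
The other six variables contribute
$$
\tilde sP'(a)-sP'(0)-\alpha P(a)+\tilde rQ'(b)-rQ'(0)-\beta Q(b).
$$
Our parabolas satisfy $P'(0)=\frac2aP(a)-P'(a)$ and
$Q'(0)=\frac2bQ(b)-Q'(b)$. Thus the linear part of (\ref{plane}) is
\begin{equation}\label{lin}
\begin{split}
&(s+\tilde s)\,P'(a)+(r+\tilde r)\,Q'(b)\\
&\qquad+\Big(\ee Ab-\frac{2s}{a}-\alpha\Big)P(a)
+\Big(\ee Ba-\frac{2r}{b}-\beta\Big)Q(b).
\end{split}
\end{equation}
The pair $P(a),P'(a)$ has the same span as $g_u,g_{uu}^\perp$, and the pair
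$Q(b),Q'(b)$ has the same span as $g_v,g_{vv}^\perp$. By regularity, the first
$d$ of the vectors $P(a),P'(a),Q(b),Q'(b)$ form a basis of $\bbR^d$. Hence
(\ref{lin}) is invertible with respect to the unknowns.

By the implicit function theorem, (\ref{plane}) has a unique small solution,
which is a smooth function of $(p,a,b,s,r,\ee)$ in a neighborhood of the
compact set $K\times\{(1,1,0,0,0)\}$. Choose $\delta\le1$ so small that all
data (\ref{hyp}) lie well inside this neighborhood. Put
$w=(s+\tilde s,\,r+\tilde r)$. At $s=r=\ee=0$ the function $w$ vanishes, and by
(\ref{lin}) so does its differential. Its Taylor expansion in $(s,r,\ee)$
therefore starts with quadratic terms. Under (\ref{hyp}), the terms in
$s^2,sr,r^2,\ee s,\ee r$ are $O(\ee^2\eta)$, and so is the cubic remainder.
Consequently
$$
w=\ee^2m(p,a,b)+O(\ee^2\eta),\qquad
m=\tfrac12\,\partial_\ee^2w\big|_{s=r=\ee=0}.
$$
Since $m$ is smooth, $m(p,a,b)=m(q,1,1)+O(\eta)$. This proves (\ref{step}) with
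$\mu(q)=m(q,1,1)$. $\Box$

\subsection{Circular quads as planar quads in $\bbR^4$}

For $X\in\bbR^3$ write $\hat X=(X,|X|^2)\in\bbR^4$.

\begin{lemma}\label{lem-lift}
{\rm (a)} If $f:\Omega\to\bbR^3$ is parametrized by curvature lines and has no
umbilic points, then $g=\hat f$ is a regular conjugate net in $\bbR^4$.

{\rm (b)} If $X_1,X_2,X_3\in\bbR^3$ are not collinear and $\hat X$ lies in the
affine hull of $\hat X_1,\hat X_2,\hat X_3$, then $X$ lies on the circle
through $X_1,X_2,X_3$.
\end{lemma}

\textsl{Proof.} (a) We have $f_{uv}=Af_u+Bf_v$ and $f_u\cdot f_v=0$. Hence
$(|f|^2)_{uv}=2f\cdot f_{uv}=A(|f|^2)_u+B(|f|^2)_v$, which gives
(\ref{laplace}). At a fixed point, the linear automorphism
$(X,t)\mapsto(X,\,t-2f\cdot X)$ of $\bbR^4$ takes $g_u,g_v,g_{uu},g_{vv}$ to
$$
(f_u,0),\qquad(f_v,0),\qquad(f_{uu},2|f_u|^2),\qquad(f_{vv},2|f_v|^2).
$$
Modulo the first two vectors, the last two equal $|f_u|^2(\kappa_1\nu,2)$ and
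$|f_v|^2(\kappa_2\nu,2)$, where $\nu$ is the unit normal and
$\kappa_1\ne\kappa_2$ are the principal curvatures. So the four vectors are
independent.

(b) Let the circle have center $Z$ and radius $\rho$, and let
$\hat X=\sum\lambda_k\hat X_k$ with $\sum\lambda_k=1$. Then $X$ lies in the
plane of the circle. Since $|X-Z|^2$ is an affine function of $\hat X$, we also
have $|X-Z|^2=\sum\lambda_k|X_k-Z|^2=\rho^2$. $\Box$

\section{Global results}\label{sec-global}

\subsection{Conjugate nets}

We now apply Lemma~\ref{lem-step} cell by cell. The quantities to be estimated
are the edge deviations $s$ and $r$. The positions of the vertices are
recovered from them by summation.

\begin{theorem}\label{th-conj}
Let $g:\Omega\to\bbR^d$ be a regular conjugate net. There is a constant $C_1$
such that for all sufficiently small $\ee>0$ there exist points
$p_{ij}\in\Omega$ with $|p_{ij}-q_{ij}|\le C_1\ee^2$ whose images $g(p_{ij})$
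form a discrete conjugate net over $K$.

In particular, a conjugate net $f:\Omega\to\bbR^3$ without parabolic points is
approximated over $K$ by discrete conjugate nets $f^\ee_{ij}\in f(\Omega)$ with
$|f^\ee_{ij}-f_{ij}|=O(\ee^2)$.
\end{theorem}

\textsl{Proof.} Let $\ee\le1$ and $R=1+\operatorname{diam}K$. After a shift of
the indices, all active cells satisfy $0\le i,j<N$, where $N\ee\le R$. We shall
define numbers $s_{ij},r_{ij}$ for $i,j\ge0$ and put
\begin{equation}\label{pos}
p_{ij}=q_{ij}+\ee\Big(\sum_{0\le l<j}s_{il},\ \sum_{0\le k<i}r_{kj}\Big).
\end{equation}
The points $p_{ij},p_{i+1,j},p_{i,j+1},p_{i+1,j+1}$ then have the form
(\ref{quad}), with $p=p_{ij}$, $s=s_{ij}$, $r=r_{ij}$, $\tilde s=s_{i+1,j}$,
$\tilde r=r_{i,j+1}$ and
\begin{equation}\label{ab}
a=1+\sum_{0\le l<j}(s_{i+1,l}-s_{il}),\qquad
b=1+\sum_{0\le k<i}(r_{k,j+1}-r_{kj}).
\end{equation}
Call $i+j$ the \emph{level} of $s_{ij}$, of $r_{ij}$ and of the cell $(i,j)$.
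The data $p,a,b,s,r$ of a cell of level $n$ involve only numbers of level at
most $n$. So we may proceed level by level. Set $s_{0j}=r_{i0}=0$. For an
active cell take $s_{i+1,j}$ and $r_{i,j+1}$ from Lemma~\ref{lem-step} with
$q=q_{ij}$. For an inactive cell set them equal to $0$.

With $C$ and $\mu$ from Lemma~\ref{lem-step}, put
$$
L=2RC,\qquad C_0=1+\max|\mu|+R\operatorname{Lip}\mu,\qquad
M_n=C_0\ee^2(1+L\ee)^n .
$$
For $n\le2N$ we have $\ee^2\le M_n\le C_0e^{2RL}\ee^2$. We show by induction on
the level, up to level $2N$, that the construction can be carried out and that
\begin{equation}\label{ind}
|s_{ij}|,\ |r_{ij}|\le M_{i+j}.
\end{equation}
Numbers that were set equal to $0$ need no attention.

Assume (\ref{ind}) up to level $n<2N$, and let $(i,j)$ be an active cell of
level $n$. By (\ref{pos}) and (\ref{ab}),
$$
|p_{ij}-q_{ij}|\le2RM_n,\qquad |a-1|,\ |b-1|\le2RM_n/\ee .
$$
Hence (\ref{hyp}) holds with $\eta=2RM_n/\ee$, provided that
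$2RC_0e^{2RL}\ee\le\delta$. So Lemma~\ref{lem-step} applies. Since
$C\ee^2\eta=L\ee M_n=M_{n+1}-M_n$, it gives
\begin{equation}\label{rec}
\big|s_{i+1,j}+s_{ij}-\ee^2\mu_1(q_{ij})\big|\le M_{i+j+1}-M_{i+j}.
\end{equation}
Let $(k,j),\dots,(i,j)$ be the longest run of consecutive active cells in row
$j$ that ends at $(i,j)$. Then $s_{kj}=0$, and (\ref{rec}) has been obtained
for every cell of the run. Summing along the run with alternating signs, we get
$$
|s_{i+1,j}|\le\ee^2\,\Big|\sum_{t=k}^{i}(-1)^t\mu_1(q_{tj})\Big|+M_{n+1}-M_0 .
$$
Group the terms of the sum in consecutive pairs. There are at most $N$ pairs,
each bounded by $\ee\operatorname{Lip}\mu$, and at most one term is left over.
So the sum is bounded by $C_0$. As $M_0=C_0\ee^2$, we obtain
$|s_{i+1,j}|\le M_{n+1}$. The same argument in column $i$, with $\mu_2$ in
place of $\mu_1$, gives $|r_{i,j+1}|\le M_{n+1}$. This completes the induction.

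The quads of the active cells are planar by construction. For $0\le i,j\le N$,
(\ref{pos}) and (\ref{ind}) give $|p_{ij}-q_{ij}|\le C_1\ee^2$ with
$C_1=2RC_0e^{2RL}$.

Finally, a conjugate net $f$ in $\bbR^3$ without parabolic points has
$f_{uu}^\perp\ne0$. It is therefore regular, and we take
$f^\ee_{ij}=f(p_{ij})$. $\Box$

\medskip
\textit{Remark}. For $d=3$ only the $u$-lines have to be non-asymptotic.
Moreover all $r_{ij}$ vanish in this case, so each row of the discrete net lies
exactly on a coordinate line $v=v_0+j\ee$.

\subsection{Circular nets}

In \cite{BT} the theorem on circular nets is stated for the open unit disc $D$.
Regularity up to the boundary is tacitly assumed there, since the proof takes
maxima over $D$. We make this explicit by letting $f$ be given on a
neighborhood of $\overline D$. The first part of our statement needs no
assumption on the boundary or the shape of the domain.

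\begin{theorem}\label{th-circ}
Let $f:\Omega\to\bbR^3$ be a surface without umbilic points, parametrized by
curvature lines, and let $K\subset\Omega$ be compact. For all sufficiently
small $\ee>0$ there is a circular net $f^\ee$ over $K$ with all its vertices on
$f(\Omega)$ and
$$
|f^\ee_{ij}-f_{ij}|=O(\ee^2)
$$
uniformly in $i,j$. If $\overline D\subset\Omega$, there is such a net indexed
by all lattice points $q_{ij}\in D$ and having all its vertices on $f(D)$.
\end{theorem}

\textsl{Proof.} By Lemma~\ref{lem-lift}(a), Theorem~\ref{th-conj} applies to
$g=\hat f$. Put $f^\ee_{ij}=f(p_{ij})$, so that $|f^\ee_{ij}-f_{ij}|=O(\ee^2)$.
For an active cell we have
$$
f^\ee_{i+1,j}-f^\ee_{ij}=\ee f_u(q_{ij})+O(\ee^2),\qquad
f^\ee_{i,j+1}-f^\ee_{ij}=\ee f_v(q_{ij})+O(\ee^2).
$$
These three vertices are thus not collinear for small $\ee$. By
Lemma~\ref{lem-lift}(b), $f^\ee_{i+1,j+1}$ lies on the circle through them.

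For the last assertion take $K=\overline D$ and $\lambda=1-C_1\ee^2$, and carry
out the same construction for the lattice $\lambda q_{ij}$ of mesh size
$\lambda\ee$. If $q_{ij}\in D$, then $\lambda q_{ij}\in K$ and
$|p_{ij}-\lambda q_{ij}|\le C_1\ee^2$. Hence $|p_{ij}|<\lambda+C_1\ee^2=1$ and
$|p_{ij}-q_{ij}|\le2C_1\ee^2$. $\Box$

\medskip
\textit{Remark}. In the construction of \cite{BT} the vertices on two initial
curvature lines are not moved. Our proof covers this choice as well. Take
$q_{00}=0$ and let $K$ be the closed quarter of $D$ where $u,v\ge0$. Then
(\ref{pos}) gives $p_{i0}=q_{i0}$ and $p_{0j}=q_{0j}$. The other three quarters
are treated by changing the signs of $u$ and $v$, and the four nets agree on
the axes.

\end{document}
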